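\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\cDelta}{\mathbf{\Delta}}
\DeclareMathOperator{\Nerve}{N}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

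\title{The Barr-Beck Theorem by Concatenation of Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Let $G: \calD \to \calC$ be a functor between ordinary categories, with left adjoint $F$. Then $T = GF$ is a monad, and $G$ lifts to a functor $G'$ from $\calD$ to the category of $T$-modules. To invert $G'$, one tries sending a module $M$ to the colimit of its two-sided bar construction
$$ B_k(M) = F T^k M. $$
The simplicial objects $G' B_{\bullet}(M)$ and $B_{\bullet}(G'd)$ are augmented over $M$ and $d$, and both augmentations split in $\calC$. The attempt therefore succeeds when $G$ is conservative and the $G$-split simplicial objects of $\calD$ have colimits which $G$ preserves. The Barr-Beck theorem \cite{beck} says that these conditions are necessary and sufficient.

For $\infty$-categories, the formula $GF$ does not by itself define a monad, nor does $FT^kM$ define a simplicial object. The theorem remains true, and there are three established proofs.

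\begin{itemize}
\item[$(1)$] Lurie's original proof \cite[Theorem 3.4.5]{dag} encodes an adjunction by an {\it adjunction datum}, a diagram indexed by words in the letters $\calC$ and $\calD$. The comparison functor is inverted by two relative Kan extensions, the second of which requires a cofinality argument and an analysis of relative colimits. The existence of adjunction data has a long proof of its own \cite[\S 3.5]{dag}, which rests on a theory of nonunital algebras and their units.

\item[$(2)$] Lurie's later proof \cite[Theorem 4.7.3.5]{HA} obtains $T$ from a general theory of endomorphism $\infty$-categories. It then uses the universal property of free modules, and resolutions by free modules, to build a left adjoint to $G'$.

\item[$(3)$] Riehl and Verity \cite[Theorem 7.2.7]{RV} extend the adjunction, one cell at a time, to a homotopy coherent adjunction, and then work with weighted limits. Abell\'an \cite{abellan} has recently given another proof of the extension step, using free bifibrations of $(\infty,2)$-categories.
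\end{itemize}

Heine \cite{heine} has since extended the theorem to many other $(\infty,2)$-categories.

The purpose of this paper is to show that the argument of the first paragraph can be carried out directly. We prove \cite[Theorem 3.4.5]{dag} with its original definitions, for an arbitrary adjunction datum (Theorem \ref{main}), and we prove that every adjunction admits such a datum (Theorem \ref{exist}). We need no free modules, endomorphism $\infty$-categories, nonunital algebras or weighted limits. There are two observations.

The first is that $B_k$ can be defined by appending $k+1$ copies of the letter $\calC$ to all words simultaneously, {\em before} any colimit is taken. Appending no letters gives both augmentations, and letting the new letters merge with an initial $\calC$ gives the splitting. The inverse of the comparison functor is then an ordinary geometric realization in a functor $\infty$-category. We set up the notation in \S \ref{words} and give this argument in \S\S \ref{append}--\ref{beck}.

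The second is that an adjunction is presented by a correspondence $\calM \to \Delta^1$ with fibers $\calC$ and $\calD$, and the endofunctors of $\calM$ over $\Delta^1$ which fix $\calD$ form a {\em strict} simplicial monoid. This monoid has a final object, whose restriction to $\calC$ is $GF$. Finality supplies all of the coherences at once. In \S \ref{construct} we construct adjunction data by a two-object version of this remark.

Several ingredients are borrowed. The definitions are Lurie's. Appended strings of $\calC$'s, with their splitting, already occur inside the Kan extension argument of \cite[\S 3.4]{dag}, and obtaining an algebra structure from finality is the idea of \cite[\S 2.7]{dag} and \cite[\S 4.7.1]{HA}. The universal property of $GF$ is classical \cite{street}. The use of the two-sided bar construction as an inverse goes back to Beck \cite{beckloop} and May \cite{may}; Kong, May and Zou \cite{KMZ} have recently axiomatized it for strict monads on categories with weak equivalences. Our contribution is the pair of shortcuts described above.

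\subsection*{Notation and Terminology}

Our $\infty$-categories are those of \cite{HTT}, and T.$x$ means item $x$ of that book. We write $\cDelta \subseteq \cDelta_{+}$ for the categories of ordinals $[k]$ with $k \geq 0$ and $k \geq -1$. The category $\cDelta_{-\infty} \supseteq \cDelta_{+}$ has the same objects as $\cDelta_{+}$; its morphisms are the nondecreasing maps $\{-\infty\} \cup [k] \to \{-\infty\} \cup [l]$ which fix $-\infty$. A simplicial or augmented simplicial object is {\it split} if it extends to $\Nerve(\cDelta_{-\infty})^{op}$, and {\it $\Phi$-split} if its image under a functor $\Phi$ is split. These conditions are invariant under equivalence.

We use the mapping space criterion and the cancellation property for Cartesian and coCartesian edges (T.2.4.4.3, T.2.4.1.7), together with the following general facts. The first is needed even to state the theorem.

\begin{itemize}
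\item[$(H1)$] (T.3.2.5.2, T.3.2.5.11, T.3.2.5.21.) Let $f$ be a functor from a category $I$ to simplicial sets, whose values are $\infty$-categories. Its {\it relative nerve} $\Nerve_f \to \Nerve(I)$ has as simplices over $i_0 \to \cdots \to i_n$ the compatible families of maps $\Delta^{\{0, \ldots, k\}} \to f(i_k)$, $0 \leq k \leq n$. It is the coCartesian fibration classified by $f$. Thus the space of maps from $x$ to $y$ over $\gamma: i \to j$ is $\Map_{f(j)}(f(\gamma)x, y)$, composition is that of the Grothendieck construction, and the coCartesian edges correspond to equivalences $f(\gamma)x \to y$. An objectwise categorical fibration $f \to f'$ induces a categorical fibration $\Nerve_f \to \Nerve_{f'}$.

\item[$(H2)$] (T.4.3.2.12, T.4.3.2.15.) Let $q: \calX \to \calY$ be a categorical fibration of $\infty$-categories, $\calA \to \calY$ a functor, and $\calA^0 \subseteq \calA$ a full subcategory whose inclusion has a right adjoint. Assume that the image in $\calY$ of each counit map has a $q$-coCartesian lift with any prescribed source. Consider the lifts $\calA \to \calX$ which take the counit maps to $q$-coCartesian edges; these are the $q$-left Kan extensions from $\calA^0$. Restriction is a trivial Kan fibration from the $\infty$-category of such lifts to that of all lifts $\calA^0 \to \calX$, and each such lift is initial among all lifts with the same restriction. The dual statement also holds.

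\item[$(H3)$] (T.2.4.4.9.) If each fiber of a coCartesian fibration has a final object, then there is a section whose values are final in their fibers. It is unique up to a contractible space of choices.

\item[$(H4)$] (T.5.1.2.2.) If a diagram in $\Fun(\calA, \calX)$ has a colimit after evaluation at each object of $\calA$, then it has a colimit, and a cone on it is a colimit diagram exactly when all of its evaluations are.

\item[$(H5)$] (T.6.1.3.16.) Split augmented simplicial objects are colimit diagrams.
\end{itemize}

\section{Diagrams Indexed by Words}\label{words}

Fix two $\infty$-categories $\calC$ and $\calD$, which we also treat as two distinct letters. In \S \ref{data} we recall the objects which appear in the Barr-Beck theorem, and describe them as sections of a single map $p: \calN \to W$. In \S \ref{transport} we explain how to move diagrams in $\calN$ forward and backward along maps of words.

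\subsection{Adjunction Data and Their Modules}\label{data}

\begin{definition}
A {\it word} is a nonempty sequence $w = w_0 \cdots w_n$ of letters from $S = \{\calC, \calD\}$. A map $\alpha$ from $v = v_0 \cdots v_m$ to $w$ is a nondecreasing map $[m] \to [n]$ with $w_{\alpha(i)} = v_i$. We call $\alpha$
\begin{itemize}
\item {\it anchored} if $\alpha(m) = n$;
\item {\it convex} if it is injective and its image is an interval;
\item {\it $\calC$-convex} if each $j$ with $\alpha(0) \leq j \leq \alpha(m)$ and $w_j = \calC$ has exactly one preimage.
\end{itemize}
Let $\cDelta_S$ be the category of words, and identify $\cDelta$ with the full subcategory of words in the letter $\calC$ alone. Put $W = \Nerve(\cDelta_S)^{op}$ and $W_0 = \Nerve(\cDelta)^{op}$.
\end{definition}

For a word $w$, set
$$ E(w) = \prod_{i=1}^{n} \Fun(w_i, w_{i-1}), \qquad \overline{E}(w) = E(w) \times w_n. $$
Given $\sigma \in E(w)$ and $i \leq j$, let $\sigma_{i,j}: w_j \to w_i$ be the composite of the intervening components. Both $E$ and $\overline{E}$ are contravariant functors on $\cDelta_S$, by the formulas
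$$ (\alpha^{*} \sigma)_{i,j} = \sigma_{\alpha(i), \alpha(j)}, \qquad \alpha^{*}(\sigma, x) = (\alpha^{*}\sigma, \ \sigma_{\alpha(m), n}\, x). $$

\begin{definition}[{\cite[Definition 3.2.6]{dag}}]
An {\it adjunction datum} is a section $U$ of $\Nerve_E \to W$ which takes $\calC$-convex maps to coCartesian edges. Its {\it underlying functors} are $F = U(\calD\calC): \calC \to \calD$ and $G = U(\calC\calD): \calD \to \calC$. Its {\it monad} $T$ is the restriction of $U$ to $W_0$.
\end{definition}

The inclusions of the three two-letter subwords of $\calC\calD\calC$ are $\calC$-convex, so the endofunctor $U(\calC\calC)$ underlying $T$ is equivalent to $GF$. From here through \S \ref{beck}, we fix an arbitrary adjunction datum $U$.

\begin{notation}\label{label}
Let $p: \calN \to W$ be the pullback of the categorical fibration $\Nerve_{\overline{E}} \to \Nerve_E$ along $U$. The fiber $\calN_w$ is the last letter $w_n$ of $w$. For $\alpha: v \to w$, put
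$$ U_{\alpha} = U(w)_{\alpha(m), n}: \calN_w \to \calN_v. $$
By the description of simplices in $(H1)$, the pullback of $p$ to the edge $\alpha$ is the relative nerve of the single functor $U_\alpha$. In particular, the space of maps from $x \in \calN_w$ to $y \in \calN_v$ over $\alpha$ is
$$ \Map_{\alpha}(x,y) \simeq \Map_{\calN_v}(U_{\alpha} x, y). $$
We call the morphism $U_{\alpha} x \to y$ corresponding to an edge its {\it label}. An edge is {\it tight} if its label is an equivalence, that is, if it is locally $p$-coCartesian. Tight edges over $\alpha$ exist with any prescribed source. If $\alpha$ is anchored then $U_\alpha = \id$, so they also exist with any prescribed target. In that case the pullback of $p$ is $\calN_w \times \Delta^1$, and the label is given by projection to $\calN_w$.
\end{notation}

\begin{lemma}[{compare \cite[Lemma 3.3.7]{dag}}]\label{edges}
\leavevmode
\begin{itemize}
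\item[$(1)$] A tight edge over a $\calC$-convex map is $p$-coCartesian.
\item[$(2)$] A tight edge over an anchored map is $p$-Cartesian.
\item[$(3)$] Let $e: x \to y$ and $e': y \to z$ be edges of $\calN$, with $e'$ over an anchored map. If two of $e$, $e'$ and $e' \circ e$ are tight, so is the third.
\end{itemize}
\end{lemma}

\begin{proof}
Consider any edges $e: x \to y$ and $e': y \to z$, lying over $\alpha: v \to w$ and $\beta: u_0 \cdots u_l \to v$, with labels $f$ and $f'$. The composition law of $\Nerve_{\overline{E}}$ gives $e' \circ e$ the label
$$ U_{\alpha\beta}\, x \xrightarrow{\ \mu\ } U_{\beta} U_{\alpha} x \xrightarrow{\ U_{\beta} f\ } U_{\beta} y \xrightarrow{\ f'\ } z, $$
where $\mu$ is induced by the $(\beta(l), m)$ entry of $U(\alpha): \alpha^{*} U(w) \to U(v)$.

If $\alpha$ is $\calC$-convex, then $\mu$ is an equivalence. If $f$ is one as well, then composition with $e$ is an equivalence $\Map_{\beta}(y,z) \to \Map_{\alpha\beta}(x,z)$ for all $\beta$ and $z$. This is $(1)$. If $\beta$ is anchored, then $U_{\beta}$ and $\mu$ are identities, and the label is $f' \circ f$. This gives $(3)$. It also shows that composition with a tight $e'$ is an equivalence $\Map_{\alpha}(x,y) \to \Map_{\alpha\beta}(x,z)$ for all $\alpha$ and $x$, which is $(2)$.
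\end{proof}

We say that a diagram in $\calN$ is {\it tight on} a morphism if it takes that morphism to a tight edge.

\begin{definition}\label{modules}
Let $\Mod_T(\calC)$ be the $\infty$-category of sections of $p$ over $W_0$ which are tight on all anchored maps. Let $\calP$ be the $\infty$-category of sections of $p$ over $W$ which are tight on all anchored maps and on the inclusion $\calC \to \calC\calD$. We have functors
$$ \calD \xleftarrow{\ \ev\ } \calP \xrightarrow{\ \psi\ } \Mod_T(\calC) \xrightarrow{\ \theta\ } \calC, $$
where $\psi$ is restriction, and $\ev$ and $\theta$ are evaluation at the one-letter words $\calD$ and $\calC$.
\end{definition}

\begin{remark}\label{last}
Let $\lambda_w: w_n \to w$ be the inclusion of the last letter. If $\alpha: v \to w$ is anchored, then $\alpha \lambda_v = \lambda_w$. By Lemma \ref{edges}$(3)$, a section which is tight on the maps $\lambda_w$ is therefore tight on all anchored maps.
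\end{remark}

\begin{remark}
The $\infty$-category $\calP$ is the one denoted $\overline{\mathrm{ADat}}_U(\calC, \calD)$ in \cite[\S 3.3]{dag}. In \cite[Definition 2.1.4]{dag}, a module is required to take convex anchored maps to edges of $\Nerve_{\overline{E}}|W_0$ which are coCartesian over $W_0$. Since $U$ is coCartesian on such maps, this just asks for tightness on them. So Remark \ref{last} shows that our $\Mod_T(\calC)$ is also the same as the one defined there.
\end{remark}

\subsection{Transport}\label{transport}

For a functor $a: J \to \cDelta_S$, let $\Gamma(a)$ be the $\infty$-category of its lifts $\Nerve(J)^{op} \to \calN$. For a natural transformation $\gamma: a \to b$, let $\Gamma(\gamma)$ be the $\infty$-category of those lifts $\Nerve(J)^{op} \times \Delta^1 \to \calN$ of $\gamma$ which are tight on every edge $\{j\} \times \Delta^1$. Such a lift has a source in $\Gamma(b)$ and a target in $\Gamma(a)$.

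\begin{lemma}\label{trivial}
If the components of $\gamma$ are convex, then $\Gamma(\gamma) \to \Gamma(b)$ is a trivial Kan fibration. If they are anchored, then $\Gamma(\gamma) \to \Gamma(a)$ is a trivial Kan fibration.
\end{lemma}

\begin{proof}
In the first case, Notation \ref{label} and Lemma \ref{edges} show that the components of $\gamma$ have $p$-coCartesian lifts with any source, and that these are exactly the tight lifts. Apply $(H2)$ to $\Nerve(J)^{op} \times \{0\} \subseteq \Nerve(J)^{op} \times \Delta^1$. In the second case use $p$-Cartesian lifts and the dual of $(H2)$.
\end{proof}

\begin{definition}
By choosing a section of the trivial fibration and passing to the other end, we obtain {\it transport functors}: $\gamma_{!}: \Gamma(b) \to \Gamma(a)$ in the convex case, and $\gamma^{*}: \Gamma(a) \to \Gamma(b)$ in the anchored case.
\end{definition}

\begin{remark}
A functor into $\Gamma(\gamma)$ is determined, up to equivalence, by its composite with the trivial fibration. In other words, any family of tight lifts computes the transport. This gives three rules, in which all equivalences are natural.
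\begin{itemize}
\item[$(T1)$] Transport commutes with restriction along any functor $J' \to J$. Transport along an identity transformation is equivalent to the identity.
\item[$(T2)$] Let $X$ be a section of $p$ which is tight on the components of $\gamma$. Then $X \circ a \simeq \gamma_{!}(X \circ b)$ in the convex case, and $X \circ b \simeq \gamma^{*}(X \circ a)$ in the anchored case.
\item[$(T3)$] If $J$ is a point, then $\gamma_{!} \simeq U_{\gamma}$ in the convex case, and $\gamma^{*} \simeq \id$ in the anchored case.
\end{itemize}
\end{remark}

\section{Monadicity}

We now apply transport to the operation of appending a word. In \S \ref{append} we append the letter $\calD$, and find that $\calP$ is equivalent to $\calD$. In \S \ref{bar} we append strings of $\calC$'s to obtain the bar construction, from which the Barr-Beck theorem follows in \S \ref{beck}. The construction of adjunction data, in \S \ref{construct}, is independent of these arguments.

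\subsection{Appending a Word}\label{append}

Write $w^{\flat}$ for the possibly empty string obtained by deleting every $\calD$ from $w$. This is functorial in $w$.

\begin{lemma}\label{key}
Fix a word $u$, and let $c: \cDelta_S \to \cDelta_S$ be either of the functors $c(w) = u$ and $c(w) = w^{\flat} u$. Consider the inclusions
$$ w \xrightarrow{\ h\ } wu \xleftarrow{\ g\ } c(w), $$
which are natural in $w$; here $h$ is convex and $g$ is anchored. If $Z \in \Gamma(c)$ is tight on all morphisms, then $h_{!}\, g^{*} Z$ belongs to $\calP$.
\end{lemma}

\begin{proof}
Put $Y = g^{*}Z$ and $X = h_{!} Y$. A map $\alpha: v \to w$ gives a commutative diagram
$$ \xymatrix{ X(w) \ar[d]_{X(\alpha)} & Y(w) \ar[l] \ar[r] \ar[d]^{Y(\alpha)} & Z(w) \ar[d]^{Z(\alpha)} \\
X(v) & Y(v) \ar[l] \ar[r] & Z(v) } $$
with tight horizontal edges. The right square lies over anchored maps, so $Y(\alpha)$ is tight by Lemma \ref{edges}$(3)$.

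By Remark \ref{last}, we need only show that $X(\alpha)$ is tight when $\alpha$ is $\lambda_w$ or $\calC \to \calC\calD$. The edge $Y(\alpha)$ then lies over $w_n u \to wu$ or $\calC u \to \calC\calD u$, and both of these maps are $\calC$-convex. By Lemma \ref{edges}$(1)$, the three edges of the left square other than $X(\alpha)$ are $p$-coCartesian. By cancellation, so is $X(\alpha)$.
\end{proof}

\begin{proposition}[{compare \cite[Corollary 3.3.6]{dag}}]\label{evaluate}
The functor $\ev: \calP \to \calD$ is an equivalence, and $\theta \circ \psi \simeq G \circ \ev$.
\end{proposition}

\begin{proof}
Use Lemma \ref{key} with $u = c(w) = \calD$. Regarding $d \in \calD$ as a constant diagram, we get a functor $\iota: \calD \to \calP$ with $\iota(d) = h_{!}\, g^{*} d$. By $(T1)$ and $(T3)$,
$$ \theta \psi \iota \simeq U(\calC\calD) = G, \qquad \ev \circ\, \iota \simeq U(\calD\calD). $$
The map $\rho: \calD\calD \to \calD$ is $\calC$-convex, so $U(\rho)$ is an equivalence $\id_{\calD} \to U(\calD\calD)$. It remains to see that $\iota \circ \ev \simeq \id_{\calP}$. This follows from $(T2)$ once we know that each $X \in \calP$ is tight on all the maps $h_w: w \to w\calD$.

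For $w = \calC$ this is part of the definition of $\calP$. For $w = \calD$, note that $\rho$ is anchored and $\calC$-convex, so that $X(\rho)$ is $p$-coCartesian. Since $X(h_{\calD}) \circ X(\rho) \simeq \id$, the edge $X(h_{\calD})$ is $p$-coCartesian too. For general $w$ with last letter $s$, the composite $X(w\calD) \to X(s\calD) \to X(s)$ consists of two tight edges over convex maps, so it is $p$-coCartesian. It also factors as $X(\lambda_w) \circ X(h_w)$. Hence $X(h_w)$ is tight by Lemma \ref{edges}$(3)$.
\end{proof}

\subsection{The Bar Construction}\label{bar}

\begin{proposition}\label{resolution}
There is a simplicial object $B_{\bullet}$ of $\Fun(\Mod_T(\calC), \calP)$ with the following properties.
\begin{itemize}
\item[$(1)$] The simplicial functor $\psi \circ B_{\bullet}$ has an augmentation to the identity of $\Mod_T(\calC)$, whose value at each module is a $\theta$-split augmented simplicial object.
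\item[$(2)$] The simplicial functor $B_{\bullet} \circ \psi$ has an augmentation to the identity of $\calP$, whose value at each object is a $\theta\psi$-split augmented simplicial object.
\end{itemize}
\end{proposition}

\begin{proof}
For $[k] \in \cDelta_{+}$, let $u_k$ be the string of $k+1$ copies of $\calC$, indexed by $[k]$. Consider the inclusions
$$ w \xrightarrow{\ h\ } b(w,[k]) = w u_k \xleftarrow{\ g\ } c(w,[k]) = w^{\flat} u_k. $$
The transformation $h$ is defined on $\cDelta_S \times \cDelta_{+}$ and is convex. The transformation $g$ is defined on $\cDelta_S \times \cDelta$ and is anchored. We keep the same names for their restrictions to subcategories, as $(T1)$ permits.

The functor $c$ takes values in $\cDelta$, so for a module $M$ we may set
$$ B_{\bullet}(M) = h_{!}\, g^{*} (M \circ c). $$
This is a lift of the projection $\cDelta_S \times \cDelta \to \cDelta_S$, that is, a simplicial object in the sections of $p$. It is functorial in $M$. For fixed $k \geq 0$, the functor $c$ takes every map of words to an anchored map, on which $M$ is tight. So $B_k(M) \in \calP$ by Lemma \ref{key}.

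For $X \in \calP$ and $M \in \Mod_T(\calC)$, define augmented simplicial objects
$$ A_{\bullet}(X) = h_{!}(X \circ b), \qquad A'_{\bullet}(M) = h_{!}(M \circ b), $$
by transport over $\cDelta_S \times \cDelta_{+}$ and $\cDelta \times \cDelta_{+}$ respectively. In degree $-1$ the map $h$ is the identity, so $A_{-1}(X) \simeq X$ and $A'_{-1}(M) \simeq M$. The underlying simplicial objects are
$$ B_{\bullet}(\psi X) \qquad \text{and} \qquad \psi B_{\bullet}(M). $$
Indeed, in the first case $X$ is tight on $g$, so $X \circ b \simeq g^{*}(X \circ c)$ by $(T2)$. In the second case $g$ is the identity, since $w^{\flat} = w$ for $w \in \cDelta$. These equivalences are natural in $X$ and $M$, so $A_{\bullet}$ and $A'_{\bullet}$ provide the two augmentations.

Since $\psi A_{\bullet}(X) \simeq A'_{\bullet}(\psi X)$, it remains only to split $\theta A'_{\bullet}(M)$. By $(T1)$, this is the transport of $[k] \mapsto M(\calC u_k)$ along the inclusion $\calC \to \calC u_k$ of the first letter. Give that letter the index $-\infty$. Then $[k] \mapsto \calC u_k$ becomes a functor $\cDelta_{-\infty} \to \cDelta$, and the inclusion of the first letter is still natural. Transport over $\cDelta_{-\infty}$ is the required splitting.
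\end{proof}

\subsection{The Monadicity Criterion}\label{beck}

\begin{definition}\label{conditions}
A functor $\Phi: \calX \to \calC$ {\it satisfies Beck's conditions} if:
\begin{itemize}
\item[$(1)$] It is conservative.
\item[$(2)$] Each $\Phi$-split simplicial object of $\calX$ has a colimit, and $\Phi$ preserves it.
\end{itemize}
\end{definition}

\begin{theorem}[Barr-Beck, Lurie]\label{main}
Let $U$ be an adjunction datum between $\infty$-categories $\calC$ and $\calD$, with underlying functor $G: \calD \to \calC$ and monad $T$. Then the functor
$$ \calD \simeq \calP \xrightarrow{\ \psi\ } \Mod_T(\calC) $$
is an equivalence if and only if $G$ satisfies Beck's conditions.
\end{theorem}

\begin{remark}\label{reflect}
Suppose that $\Phi$ satisfies Beck's conditions, and let $\overline{V}$ be an augmentation of a $\Phi$-split simplicial object $V$. If $\Phi \overline{V}$ is a colimit diagram, then so is $\overline{V}$, because $\Phi$ takes the map $|V| \to \overline{V}_{-1}$ to an equivalence. By $(H5)$, this applies whenever $\overline{V}$ is $\Phi$-split.
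\end{remark}

We need one lemma, whose proof follows that of the theorem.

\begin{lemma}[{compare \cite[Lemma 3.4.13]{dag}}]\label{forget}
The functor $\theta: \Mod_T(\calC) \to \calC$ satisfies Beck's conditions.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{evaluate}, $G$ satisfies Beck's conditions exactly when $\theta\psi$ does. If $\psi$ is an equivalence, this holds by Lemma \ref{forget}.

Conversely, assume that $\theta\psi$ satisfies Beck's conditions. Each $B_{\bullet}(M)$ is $\theta\psi$-split by Proposition \ref{resolution}$(1)$, so it has a colimit which $\theta\psi$ preserves. By Remark \ref{reflect} applied to $\theta$, the functor $\psi$ preserves it too. Thus $(H4)$ gives a functor $L = |B_{\bullet}|: \Mod_T(\calC) \to \calP$ with
$$ \psi \circ L \simeq |\psi \circ B_{\bullet}|, \qquad L \circ \psi \simeq |B_{\bullet} \circ \psi|. $$
By Remark \ref{reflect}, applied to $\theta$ and to $\theta\psi$, the two augmentations of Proposition \ref{resolution} are objectwise colimit diagrams. So $\psi \circ L \simeq \id$ and $L \circ \psi \simeq \id$.
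\end{proof}

\begin{proof}[Proof of Lemma \ref{forget}]
For $w \in \cDelta$, the label of $M(\lambda_w)$ is an equivalence $M(w) \to \theta M$, natural in the module $M$. So $\theta$ is conservative.

Note that $\Mod_T(\calC)$ is a {\em full} subcategory of $\Fun(W_0, \calN)$. Indeed, a natural endomorphism of the inclusion $\cDelta \to \cDelta_S$ fixes every map $[0] \to [n]$, and so is the identity.

Let $V$ be a $\theta$-split simplicial module. Each $V(w)$ is equivalent to $\theta V$, so it has a split augmentation in the fiber $\calN_w = \calC$. By $(H5)$, this is a colimit diagram in $\calN$ as well. By $(H4)$, $V$ extends to a colimit diagram $\overline{V}$ in $\Fun(W_0, \calN)$, and each $\overline{V}(w)$ is equivalent to that split augmentation. The only isomorphisms of words are identities, so $\overline{V}(w)$ lies in $\calN_w$ and is split there. In particular $pV_0 \to p\overline{V}_{-1}$ has identity components, and $\overline{V}_{-1}$ is a section of $p$ over $W_0$.

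The labels over $\lambda_w$ form a map $\overline{V}(w) \to \overline{V}(\calC)$ of colimit diagrams in $\calC$. It is an equivalence in degrees $\geq 0$, hence in degree $-1$. By Remark \ref{last}, $\overline{V}_{-1}$ is a module. Thus $\overline{V}$ is a colimit diagram in the full subcategory $\Mod_T(\calC)$, and $\theta\overline{V} = \overline{V}(\calC)$ is a colimit diagram in $\calC$.
\end{proof}

\subsection{Adjunction Data from Correspondences}\label{construct}

It remains to see that Theorem \ref{main} applies to every adjunction.

\begin{theorem}\label{exist}
Let $F: \calC \to \calD$ be left adjoint to $G$. Then there is an adjunction datum whose underlying functors are equivalent to $F$ and $G$.
\end{theorem}

This is the existence statement of \cite[Theorem 3.2.10]{dag}. We neither use nor reprove the accompanying uniqueness statement, since Theorem \ref{main} holds for all adjunction data. Together with Proposition \ref{evaluate}, the two theorems give the following.

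\begin{corollary}
Let $G: \calD \to \calC$ be a functor of $\infty$-categories with left adjoint $F$. Then $GF$ underlies a monad $T$, and $G$ lifts to a functor $G': \calD \to \Mod_T(\calC)$ which is an equivalence if and only if $G$ satisfies Beck's conditions.
\end{corollary}

To prove Theorem \ref{exist}, let $\calM_{\calC} \to \Delta^1$ be the relative nerve of $F$. By the definition of an adjunction (T.5.2.2.1), this coCartesian fibration is also a Cartesian fibration, with associated functor $G$. Put $\calM_{\calD} = \calD \times \Delta^1$. For either letter $s$, the map $\calM_s \to \Delta^1$ is then both a Cartesian and a coCartesian fibration, with fiber $s$ over $0$ and fiber $\calD$ over $1$.

\begin{notation}
For letters $s$ and $t$, let $Q(s,t)$ be the fiber of the restriction map
$$ \Fun_{\Delta^1}(\calM_s, \calM_t) \to \Fun(\calD, \calD) $$
over $\id_{\calD}$. Composition of functors makes the $\infty$-categories $Q(s,t)$ into a simplicial category with two objects. Restriction to the fibers over $0$ gives maps $Q(s,t) \to \Fun(s,t)$ which strictly preserve composition and identities. Call an object of $Q(s,t)$ {\it good} if it takes coCartesian edges to Cartesian edges.
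\end{notation}

\begin{lemma}\label{good}
\leavevmode
\begin{itemize}
\item[$(1)$] Each $Q(s,t)$ has a final object, and its final objects are exactly the good ones.
\item[$(2)$] The identity of $\calM_{\calD}$ is good, and so is any composite $\calM_s \to \calM_{\calD} \to \calM_t$ of good functors.
\end{itemize}
\end{lemma}

\begin{proof}
The inclusion $\calD \subseteq \calM_s$ of the fiber over $1$ has a left adjoint, whose unit maps are the coCartesian edges ending in that fiber. The other coCartesian edges are equivalences. Apply the dual of $(H2)$ to the Cartesian fibration $\calM_t \to \Delta^1$. It shows that the inclusion $\calD \subseteq \calM_t$ has a good extension to $\calM_s$, and that every good extension is final in $Q(s,t)$. All final objects are equivalent, so $(1)$ follows. Assertion $(2)$ holds because the Cartesian and coCartesian edges of $\calD \times \Delta^1$ coincide.
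\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Define a functor $\widetilde{E}$ on $\cDelta_S^{op}$ in the same way as $E$, with $Q$ in place of $\Fun$:
$$ \widetilde{E}(w) = \prod_{i=1}^{n} Q(w_i, w_{i-1}). $$
By Lemma \ref{good}$(1)$, each $\widetilde{E}(w)$ has final objects, namely the tuples of good functors. By $(H3)$, the coCartesian fibration $\Nerve_{\widetilde{E}} \to W$ has a section $\widetilde{U}$ with final values. Let $U$ be its image under the restriction map $\Nerve_{\widetilde{E}} \to \Nerve_E$.

Let $\alpha: v \to w$ be $\calC$-convex. The $i$th component of $\alpha^{*} \widetilde{U}(w)$ is $\widetilde{U}(w)_{\alpha(i-1), \alpha(i)}$. If $\alpha(i-1) = \alpha(i)$, then the letter in that position is $\calD$, and the component is the identity of $\calM_{\calD}$. Otherwise every letter strictly between positions $\alpha(i-1)$ and $\alpha(i)$ is $\calD$, and the component is a composite of good functors through copies of $\calM_{\calD}$. In both cases it is good, by Lemma \ref{good}$(2)$. Hence
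$$ \widetilde{U}(\alpha): \alpha^{*}\widetilde{U}(w) \to \widetilde{U}(v) $$
is a map between final objects, and so an equivalence. Its image $U(\alpha)$ is also an equivalence. Thus $U$ is an adjunction datum.

Finally, we identify the underlying functors. The good functor $\widetilde{U}(\calC\calD): \calD \times \Delta^1 \to \calM_{\calC}$ is a transformation from $U(\calC\calD)$ to the inclusion of $\calD$, with Cartesian components. So $U(\calC\calD) \simeq G$. Next, take a transformation $\calC \times \Delta^1 \to \calM_{\calC}$ from the inclusion of $\calC$ to $F$, with coCartesian components. Composing it with the good functor $\widetilde{U}(\calD\calC): \calM_{\calC} \to \calD \times \Delta^1$ and projecting to $\calD$ gives an equivalence $U(\calD\calC) \simeq F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abellan} Abell\'an, F. {\it Free bifibrations of $(\infty,2)$-categories, 2-simplicial objects and the walking adjunction.} arXiv:2609.17282, 2026.

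\bibitem{beck} Beck, J. {\it Triples, algebras and cohomology.} Thesis, Columbia University, 1967. Reprints in Theory and Applications of Categories 2, 2003.

\bibitem{beckloop} Beck, J. {\it On $H$-spaces and infinite loop spaces.} Lecture Notes in Mathematics 99, Springer-Verlag, 1969, 139--153.

\bibitem{heine} Heine, H. {\it A duality between monads and monadic morphisms.} arXiv:1712.00555.

\bibitem{KMZ} Kong, H.J., May, J.P. and F. Zou. {\it The homotopical monadicity theorem.} arXiv:2607.12124, 2026.

\bibitem{dag} Lurie, J. {\it Derived Algebraic Geometry II: Noncommutative Algebra.} arXiv:math/0702299, 2007.

\bibitem{HTT} Lurie, J. {\it Higher Topos Theory.} Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem{HA} Lurie, J. {\it Higher Algebra.} Version of September 2017.

\bibitem{may} May, J.P. {\it The Geometry of Iterated Loop Spaces.} Lecture Notes in Mathematics 271, Springer-Verlag, 1972.

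\bibitem{RV} Riehl, E. and D. Verity. {\it Homotopy coherent adjunctions and the formal theory of monads.} Advances in Mathematics 286 (2016), 802--888.

\bibitem{street} Street, R. {\it The formal theory of monads.} Journal of Pure and Applied Algebra 2 (1972), 149--168.

\end{thebibliography}

\end{document}
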